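\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Knr}{\widehat K^{nr}}
\newcommand{\Xt}{\widetilde X}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
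\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sw}{Sw}

\begin{document}

\title[Lusztig induction]{Lusztig induction for unipotent groups and division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig's cohomological construction attaches representations of a local division algebra $D$ to characters of an unramified maximal torus. Boyarchenko computed them in small level, and Chan in every level. We replace the torus by the centralizer of any unramified subfield of $D$, the Borel subgroup by any parabolic subgroup with this Levi factor, and the character by any irreducible representation, however wildly ramified. We show that the corresponding homology of the integral Lusztig space lies in a single degree, write it as an induced representation, and give a closed formula for its Langlands parameters. The geometric input is a proof of the analogue of Boyarchenko's conjectures for all connected unipotent groups with an action of an anisotropic torus.
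\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\bG$ be a connected reductive group over a non-Archimedean local field $K$, and let $F$ be the Frobenius automorphism of $\bG(\Knr)$. Lusztig \cite{Lu} proposed to look for representations of $\bG(K)$ in the homology of the space of all $g$ such that $g^{-1}F(g)$ lies in the unipotent radical of a Borel subgroup containing an unramified maximal torus. For $\bG(K)=D^\times$, where $D$ is the division algebra of invariant $1/n$, Boyarchenko \cite[Thms.~5.3, 5.20]{Bo12} computed the part of the homology belonging to a character of the torus of level at most $2$, or to a generic character of level $3$ when $n=2$. He reduced the general case to a question about certain unipotent groups, for which he made two conjectures \cite[Conjs.~5.16, 5.18]{Bo12}. Chan \cite{Ch20} proved both, and so settled the case of all characters and all invariants.

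Over a finite field, induction from a torus is a special case of induction from a twisted Levi subgroup. The unramified twisted Levi subgroups of $D^\times$ are the groups $B^\times$, where $B$ is the centralizer of an unramified extension $E\subset D$ of $K$. Each parabolic subgroup over $\Knr$ with this Levi factor gives functors $R^i$ from representations of $B^\times$ to representations of $D^\times$ (Section~\ref{s:construction}). This raises three problems.

\begin{probl}\label{p:1}
For every irreducible representation $\rho$ of $B^\times$, compute all the $R^i(\rho)$ as induced representations.
\end{probl}

\begin{probl}\label{p:2}
Find the Langlands parameters of their constituents.
\end{probl}

\begin{probl}\label{p:3}
Find a general class of unipotent groups for which Boyarchenko's conjectures hold.
\end{probl}

We solve these problems with no assumption on $K$, $D$, $E$, $\rho$ or the parabolic subgroup. It turns out that $R^i(\rho)$ is nonzero for exactly one $i$. On the group of $1$-units it is given by the Glauberman correspondence, and on Langlands parameters by induction from $E$ to $K$ with an explicit sign.

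The closest earlier results are the following. For elliptic tori in general reductive groups, Ivanov and Nie \cite{IN} treat the pro-unipotent radical of a parahoric subgroup. They obtain concentration in one degree when $p$ is not a torsion prime, and irreducibility for convex Borel subgroups. Liu, Nie and Yu \cite{LNY} study tori in arbitrary residue characteristic. Parahoric induction from a twisted Levi subgroup was introduced by Chan \cite{Ch24}. Scalar product formulas for it are proved in \cite{Ch24,Yu} under a genericity condition. Takaya \cite{Ta} computes its cohomology when the parabolic subgroup is convex and the representation is a generic character times a representation of smaller depth. Here we assume neither genericity nor convexity, and we allow representations that do not come from any tame torus. On the algebraic side, Bushnell and Henniart \cite{BH} relate unramified automorphic induction of cuspidal representations of $GL_n$ to the Glauberman correspondence on types.

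Our geometric argument uses no coordinates and no classification of representations. We enlarge the class of groups until it is stable under the reduction process of \cite{Bo10}, and then argue by induction on the dimension. The vanishing step is a version of \cite[Prop.~2.10]{Bo12}, and the terminal case is a Heisenberg group, as in \cite{BW,Ta}. To find the Langlands parameters we follow Henniart's method of comparing characters on very regular elements, which works here when the residue field is large. We remove this restriction by a base change of large prime degree, a device used by Cotner and Feng \cite{Co,CF}. The idea of reaching nonregular representations through congruences is taken from S\'echerre and Stevens \cite{SeSt}.

Two limitations should be stated. First, we work with the integral part of Lusztig's space, as in \cite{Ch24,Ta}. In the setting of \cite{Bo12} this loses nothing. For other $E$ or other parabolic subgroups we make no claim about the remaining points. Second, we give a closed formula for the nonvanishing degree only for the standard parabolic subgroup.

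\subsection*{Organization} Section~\ref{s:notation} fixes notation, and Section~\ref{s:principles} sets out the steps of the reduction. Section~\ref{s:unipotent} answers Problem~\ref{p:3}. The functors $R^i$ are defined in Section~\ref{s:construction}, and Section~\ref{s:division} answers Problems~\ref{p:1} and~\ref{p:2}. Nearly all proofs are collected in Section~\ref{s:proofs}. The main results are Theorems~\ref{t:unip}, \ref{t:div} and~\ref{t:LLC}.

\section{Notation}\label{s:notation}

The local field $K$ has arbitrary characteristic, uniformizer $\pi$, and residue field $\bF_q$ of characteristic $p$. The completion of its maximal unramified extension is $\Knr$. Representations are smooth, with coefficients in $\ql$, where $\ell\ne p$. We identify $\ql$ with $\mathbb C$ when speaking of Langlands parameters. If $\chi$ is a character of a finite group, $e_\chi$ is its idempotent.

\subsection{Cohomology} Varieties are over $\overline{\bF}_q$ and are replaced by their perfections. This changes neither points nor \'etale cohomology, and the usual structure theory of affine algebraic groups remains available. For a local system $\cL$ on a variety $Y$ of pure dimension we put
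\[
H_i(Y,\cL)=H_c^{2\dim Y-i}(Y,\cL),\qquad H_i(Y)=H_i(Y,\ql).
\]
Automorphisms act by direct image. These groups do not change when $\cL$ is pulled back to a torsor under a connected unipotent group. If $f$ is a formula defining a morphism to $Y$, we write $\cL(f)$ for $f^*\cL$.

For an automorphism $f$ of finite order, $\Lef(f,Y)$ is the alternating sum of its traces on the $H^j_c(Y,\ql)$. The fixed point formula \cite[Thm.~3.2]{DL} says that
\begin{equation}\label{e:DL}
\Lef(f,Y)=\Lef(f_p,Y^{f_{p'}}),
\end{equation}
where $f_p$ and $f_{p'}$ are the $p$-part and the prime-to-$p$ part of $f$.

\subsection{The Lang map} Let $H$ be a connected group over $\bF_q$ with Frobenius $F$, and let $L(h)=h^{-1}F(h)$. For a representation $\tau$ of $H^F$ put $\cL_\tau=\Hom_{H^F}(\tau,L_*\ql)$. Thus
\[
H^j_c(Y,\cL_\tau)=\Hom_{H^F}\bigl(\tau,H^j_c(L^{-1}(Y),\ql)\bigr)\qquad\text{for }Y\subset H.
\]
The contravariant functor $\tau\mapsto\cL_\tau$ is fully faithful and preserves irreducibility. It commutes with tensor products and with pullback by homomorphisms defined over $\bF_q$. Right translation on the source of $L$ gives an isomorphism
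\begin{equation}\label{e:twisted}
\cL_\tau(y^{-1}xF(y))\cong\cL_\tau(x)\qquad\text{on }H\times H.
\end{equation}
In particular, $\cL_\tau$ is equivariant for conjugation by $H^F$.

\subsection{Multiplicative local systems} A rank one local system $\cL$ of $p$-power order on a connected unipotent group is \emph{multiplicative} if $\cL(xy)\cong\cL(x)\otimes\cL(y)$. If it is also nontrivial, its compactly supported cohomology vanishes \cite[Lem.~9.4]{Bo10}.

A connected commutative unipotent group $W$ has a \emph{Serre dual} $W^*$ of the same dimension. Morphisms $Y\to W^*$ classify the local systems on $Y\times W$ that are multiplicative in the second variable. The functor $W\mapsto W^*$ is an exact duality \cite[App.~A]{Bo10}. If $W$ is defined over $\bF_q$, so is $W^*$, and $\epsilon\mapsto\cL_\epsilon$ identifies the characters of $W^F$ with $(W^*)^F$. We write $W$ and $W^*$ additively.

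\section{General principles}\label{s:principles}

\subsection{Setup}\label{ss:setup} Let $G$ be a connected unipotent group over $\bF_q$, and let $S$ be an anisotropic $\bF_q$-torus acting on $G$ by automorphisms. Fix a cocharacter $\lambda$ of $S$ over $\overline{\bF}_q$ that pairs nontrivially with every nonzero weight of $S$ on $G$. Put
\[
M=G^S,\qquad N=\{g\in G\mid \lim_{t\to0}\lambda(t)(g)=1\},\qquad X=L^{-1}(N).
\]
The group $G^F$ acts on $X$ by left multiplication and $M^F$ by right multiplication.

Let $H$ be a subquotient of $G$ stable under $S$ and $F$, or the Serre dual of a connected commutative such subquotient. Duality negates weights, up to powers of $p$. We write $H_M=H^S$, we write $H_N$ and $H_{N^-}$ for the subgroups contracted by $\lambda$ and by $-\lambda$, and we put
\[
H_V=H_N\cap F^{-1}(H_N),\qquad H_Z=H_N\cap F(H_{N^-}).
\]
We use the following facts freely.
\begin{itemize}
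\item The groups $H_N$, $H_V$, $H_Z$ are connected, and $H$ is connected if and only if $H_M$ is.
\item Equivariant surjections induce surjections on $H_M$, $H_N$, $H_V$ and $H_Z$.
\item If $H$ is connected and commutative, then $H=H_{N^-}\times H_M\times H_N$, and $H^*_N:=(H^*)_N$ is the annihilator of $H_M\times H_N$.
\end{itemize}
They follow from \cite[\S2.1]{CGP} and the conjugacy of maximal tori in $H^\circ\rtimes S$. Since $S$ is anisotropic, the Galois conjugates of $\lambda$ add up to zero. Hence
\begin{equation}\label{e:elliptic}
\textstyle\bigcap_j F^j(H_N)=\{1\}.
\end{equation}

\begin{defin}
We say that $\lambda$ is \emph{of Coxeter type with period $d$} if $S$ splits over $\bF_{q^d}$ and, for each nonzero weight $\alpha$ of $G$, there is exactly one $j\in\bZ/d$ with $\langle\alpha,F^j\lambda\rangle>0>\langle\alpha,F^{j+1}\lambda\rangle$. The same then holds for $-\alpha$.
\end{defin}

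The next lemma, proved in \S\ref{ss:pf-cross}, is a version of \cite[Lem.~4.2]{Bo12}.

\begin{lem}\label{l:cross}
Let $H$ be as above and connected.
\begin{enumerate}[(a)]
\item The map $H_V\times H_Z\to H_N$, $(v,z)\mapsto v^{-1}zF(v)$, is an isomorphism.
\item If $\lambda$ is of Coxeter type with period $d$, then multiplication
\[
H_Z\times F(H_Z)\times\dots\times F^{d-1}(H_Z)\times H_M\longrightarrow H
\]
is an isomorphism of varieties.
\end{enumerate}
\end{lem}

\subsection{Invariant pairs} The following lemma (see \S\ref{ss:pf-semi}) lets us pass between representations and local systems.

\begin{lem}\label{l:semi}
Let $H,H'\subset G$ be connected $F$-stable subgroups, with $H'$ normalizing $H$. Let $\nu$ be an irreducible representation of $H^F$ such that $\tilde\nu(h,y)=\nu(h)$ is a representation of $H^F\rtimes H'^F$. If $\cL_\nu(yhy^{-1})\cong\cL_\nu(h)$ on $H\times H'$, then $\cL_{\tilde\nu}(h,y)\cong\cL_\nu(h)$.
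\end{lem}

\begin{defin}
An \emph{invariant pair} $(A,\chi)$ consists of a connected normal subgroup $A\subset G$, stable under $S$ and $F$, and a character $\chi$ of $A^F$. We require that $\cN=\cL_\chi$ be multiplicative and that $\cN(x(a))\cong\cN(a)$ on $(G\rtimes S)\times A$. The character $\chi$ is then $G^F$-invariant. We write $\Irr(G^F|\chi)$, respectively $\Irr(M^F|\chi)$, for the set of irreducible representations on which $A^F$, respectively $A_M^F$, acts by $\chi$.
\end{defin}

Fix an invariant pair and a connected subgroup $A'\supset A$, stable under $S$ and $F$, such that $W=A'/A$ is central in $G/A$. Put $[g,a]=gag^{-1}a^{-1}$.

\begin{lem}[see \S\ref{ss:pf-pair}]\label{l:pair}
\begin{enumerate}[(a)]
\item $\cN$ is trivial on $A_N$.
\item Let $H\supset A$ be connected and $F$-stable, and let $\tau$ be a representation of $H^F$ on which $A^F$ acts by $\chi$. Then $\cL_\tau(ah)\cong\cN(a)\otimes\cL_\tau(h)$ on $A\times H$.
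\item The local system $\cN([g,a])$ on $G\times A'$ descends to $G\times W$. It defines a homomorphism $\beta:G\to W^*$ that kills $A$ and commutes with $S$ and $F$.
\item For $g\in G^F$, the element $\beta(g)$ is the character $a\mapsto\chi([g,a])$ of $W^F$.
\end{enumerate}
\end{lem}

\subsection{Two reductions} We need the two extreme cases for the restriction of $\beta$ to $A'$. The proofs are in \S\ref{ss:pf-iso} and \S\ref{ss:pf-heis}.

\begin{prop}\label{p:iso}
Suppose that $\beta(A')=0$.
\begin{enumerate}[(a)]
\item Every irreducible representation of $A'^F$ lying over $\chi$ is a character $\chi'$. The local system $\cL_{\chi'}$ is multiplicative, and $\cL_{\chi'}(gag^{-1})\cong\cN([g,a])\otimes\cL_{\chi'}(a)$ on $G\times A'$.
\item If $W_M=W$, all the $\cL_{\chi'}$ are $S$-invariant. If $W_M=0$, exactly one of them, say $\cL_{\chi_0}$, is $S$-invariant.
\item Let $W_M=0$ and $\epsilon\in(W^*)^F$. Put $X_\epsilon=\{g\in X\mid\beta(g)+\epsilon\in W^*_N\}$. Then restriction gives isomorphisms
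\[
e_{\chi_0\epsilon}H^j_c(X,\ql)\cong e_{\chi_0\epsilon}H^j_c(X_\epsilon,\ql).
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{p:heis}
Suppose that $W_M=0$ and $\beta(A')=W^*$. Then $G'=\Ker\beta$ is connected and contains $M$. There is a unique irreducible representation $\nu$ of $A'^F$ over $\chi$, and it has dimension $q^{(\dim W)/2}$. The map $\tau'\mapsto\nu\otimes\tau'$ is a bijection $\Irr(G'^F|\chi)\to\Irr(G^F|\chi)$, and there are $M^F$-equivariant isomorphisms
\[
H_i(N,\cL_{\nu\otimes\tau'})\cong H_{i-\dim W_Z}(G'_N,\cL_{\tau'}).
\]
\end{prop}

\subsection{Bimodules} Let $\Delta\subset\Gamma$ be finite groups and $e$ a central idempotent of $\ql[\Delta]$. We call a $(\Gamma,\Delta)$-bimodule $\cH$ a \emph{graph over $e$} if $\cH\cong\bigoplus_\rho\tau_\rho\otimes\rho^*$, where $\rho$ runs over the irreducible representations of $\Delta$ not killed by $e$, and the $\tau_\rho$ are irreducible and pairwise nonisomorphic. Equivalently, the right action factors through an isomorphism $e\ql[\Delta]\cong\End_\Gamma(\cH)^{\mathrm{op}}$.

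\begin{lem}\label{l:graph}
Suppose that $\Gamma=\Gamma_1\Delta$ with $\Gamma_1$ normal, and that $e\in\ql[\Delta_1]$, where $\Delta_1=\Delta\cap\Gamma_1$. Let $\cH_1\subset\cH$ be a $(\Gamma_1,\Delta_1)$-submodule which is a graph over $e$. Assume that $y\cH_1=\cH_1y$ for $y\in\Delta$ and that $\cH=\bigoplus_{y\in\Delta/\Delta_1}y\cH_1$. Then $\cH$ is a graph over $e$, and $\cH\otimes_\Delta\rho=\cH_1\otimes_{\Delta_1}\rho$.
\end{lem}

\begin{proof}
The module $\cH$ is induced from $\cH_1$ on either side. This gives the last assertion, and by Frobenius reciprocity
\[
\End_\Gamma(\cH)=\bigoplus_y\Hom_{\Gamma_1}(\cH_1,\cH_1y)=\bigoplus_ye\ql[\Delta_1]y.\qedhere
\]
\end{proof}

\section{Results for unipotent groups}\label{s:unipotent}

Let $\zeta$ be an automorphism, of order prime to $p$, of a finite $p$-group $P$. Glauberman \cite{Gl} proved that there is a bijection $\tau\leftrightarrow\rho$ between the $\zeta$-invariant irreducible representations of $P$ and the irreducible representations of $P^\zeta$. It is characterized as follows: if $\tau$ is extended to $P\rtimes\langle\zeta\rangle$, then $u\mapsto\Tr\tau(u\zeta)$ is a nonzero multiple of the character of $\rho$ on $P^\zeta$.

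\begin{thm}[see \S\ref{ss:pf-unip}]\label{t:unip}
Let $G$, $S$, $\lambda$ be as in \S\ref{ss:setup}.
\begin{enumerate}[(a)]
\item For each irreducible representation $\rho$ of $M^F$, the space $H_i(X)\otimes_{M^F}\rho$ is nonzero for exactly one $i=i(\rho)$. In that degree it is an irreducible representation $\tau_\rho$ of $G^F$. The map $\rho\mapsto\tau_\rho$ is injective.
\item Let $\zeta$ be an automorphism of $G$ of finite order prime to $p$, commuting with $F$, such that $\zeta(N)=N$ and $G^\zeta=M$. Then $\tau_\rho\leftrightarrow\rho$ is the Glauberman correspondence.
\item If $\lambda$ is of Coxeter type with period $d$, then $\dim\tau_\rho=q^{d\,i(\rho)/2}\dim\rho$, and the geometric Frobenius of $\bF_{q^d}$ acts on $H^j_c(X,\ql)$ by the scalar $(-1)^jq^{dj/2}$.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (a) and (c) extend Conjectures 5.18 and 5.16 of \cite{Bo12}, in which $M$ is commutative and $G$ comes from a division algebra. Here $M$ may be any connected unipotent group, and $p$ is arbitrary.
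\end{rem}

\section{Lusztig induction for division algebras}\label{s:construction}

\subsection{Setting} Let $D$ be a central division algebra of degree $n$ over $K$, of any invariant. Let $\fP$ be the maximal ideal of $\cO_D$, and put $U^j_D=1+\fP^j$. Let $E\subset D$ be an unramified extension of $K$ of degree $d$. Its centralizer $B$ is a central division algebra of degree $m=n/d$ over $E$, with the same residue field as $D$. Hence
\[
J=B^\times U^1_D
\]
consists of the elements whose reduced norm has valuation divisible by $d$. The normalizer of $E$ in $D^\times$ maps onto $D^\times/J$, and this identifies $D^\times/J$ with $\Gal(E/K)$. The normalizer also gives an action $\rho\mapsto\rho^g$ of $\Gal(E/K)$ on isomorphism classes of representations of $B^\times$.

Let $\breve\cO\supset\breve\fP$ be obtained from $\cO_D\supset\fP$ by extending scalars to the integers of $\Knr$, and let $F$ act through the scalars. After this extension, $\cO_E$ splits into $d$ factors, with idempotents $e_j$ ($j\in\bZ/d$) such that $F(e_j)=e_{j+1}$. The parabolic subgroups over $\Knr$ with Levi factor $B^\times$ correspond to the total orders $\prec$ on $\bZ/d$. We fix any such order and put
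\[
N_\infty=1+\bigoplus_{i\prec j}e_i\breve\cO e_j,\qquad
\Xt=\{g\in D^\times\cdot\breve\cO^\times\mid g^{-1}F(g)\in N_\infty\}.
\]
Since $\breve\cO/\breve\fP$ is commutative, we have $N_\infty\subset1+\breve\fP$, and so $\Xt\subset D^\times(1+\breve\fP)$. The group $D^\times$ acts on $\Xt$ on the left and $B^\times$ on the right. We call $0\prec1\prec\dots\prec d-1$ the \emph{standard order}.

\subsection{Finite levels} The quotient $G_h=(1+\breve\fP)/(1+\breve\fP^{h+1})$ is a connected unipotent group over $\bF_q$ (cf.~\cite[\S4.5]{Bo12}), and $G_h^F=U^1_D/U_D^{h+1}$. The anisotropic torus $S=(\operatorname{Res}_{\bF_{q^d}/\bF_q}\bG_m)/\bG_m$ acts on it, through conjugation by the elements $\sum_j[t_j]e_j$, where $[\,\cdot\,]$ is the Teichm\"uller lift.

Choose $\lambda$ with exponents strictly decreasing along $\prec$. We are then in the setting of \S\ref{ss:setup}, and we write $M_h$, $N_h$, $X_h$ for the objects defined there. The group $N_h$ is the image of $N_\infty$, and $M_h^F$ is the image of $U^1_B$. For the standard order, $\lambda$ is of Coxeter type with period $d$: for $0<k<d$, the weight of $e_i\breve\cO e_{i+k}$ is positive exactly when $0\le i<d-k$.

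Let $\Xt_h$ be the union of the $D^\times$-translates of $X_h$ in $D^\times(1+\breve\fP)/(1+\breve\fP^{h+1})$. It is a disjoint union indexed by $D^\times/U^1_D$, and $H_i(\Xt_h)$ denotes the corresponding direct sum. The quotient of $X_{h+1}$ by $U_D^{h+1}$ is $X_h\times_{N_h}N_{h+1}$, so $H_i(\Xt_h)=H_i(\Xt_{h+1})^{U_D^{h+1}}$.

\begin{defin}
For a representation $\rho$ of $B^\times$ we put
\[
H_i(\Xt)=\varinjlim_hH_i(\Xt_h),\qquad R^i(\rho)=H_i(\Xt)\otimes_{B^\times}\rho.
\]
\end{defin}

\begin{rem}
Take $d=n$, invariant $1/n$ and the standard order. By Lemma~\ref{l:cross}(a) and \cite[Lems.~4.4, 4.5]{Bo12}, inversion identifies $\Xt_{n(h-1)}$ with the product of an affine space and the scheme of level $h$ in \cite{Bo12}. So $R^i(\theta)$ is the representation called $R^i_{\mathbb T,\theta}$ there.
\end{rem}

\section{Results for division algebras}\label{s:division}

\subsection{The homology} Let $\mu_E$ be the group of roots of unity of order prime to $p$ in $E$.

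\begin{defin}
An element $\gamma\in B^\times$ is \emph{$E$-regular} if some $\gamma^j\pi^k$ is a unit whose residue has degree divisible by $d$ over $\bF_q$.
\end{defin}

This condition depends only on $\gamma$ modulo $U^1_B$. If it holds, the Teichm\"uller part $\omega$ of this unit lies in the closure of $\langle\gamma,\pi\rangle$. Since $E[\omega]$ is an unramified extension of $K$, we then have
\begin{equation}\label{e:omega}
\cO_E\subset\cO_K[\omega].
\end{equation}

\begin{thm}[see \S\ref{ss:pf-div}]\label{t:div}
Let $\rho$ be an irreducible representation of $B^\times$, and let $\zeta\in\mu_E$ be any element with $K[\zeta]=E$.
\begin{enumerate}[(a)]
\item There is exactly one $i=i(\rho)$ with $R^i(\rho)\neq0$. We have
\[
R(\rho):=R^{i(\rho)}(\rho)\cong\Ind_J^{D^\times}\eta_\rho
\]
for an irreducible representation $\eta_\rho$ of $J$. Its restriction to $U^1_D$ is obtained by applying the Glauberman correspondence for $\zeta$ to each constituent of $\rho|_{U^1_B}$. The map $\rho\mapsto\eta_\rho$ is a bijection onto the irreducible representations of $J$ that contain a $\zeta$-invariant irreducible representation of $U^1_D$. It commutes with twisting by characters of $B^\times/U^1_B=J/U^1_D$.
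\item If $\gamma\in B^\times$ is $E$-regular, then $\Tr\eta_\rho(\gamma)=(-1)^{i(\rho)}\Tr\rho(\gamma)$.
\item The map $\rho\mapsto\eta_\rho$ is $\Gal(E/K)$-equivariant. If the stabilizer of $\rho$ has order $s$, then $R(\rho)$ is a sum of $s$ distinct irreducible representations. They are permuted transitively by the characters of $D^\times/J$.
\item For the standard order, $\dim\eta_\rho=q^{d\,i(\rho)/2}\dim\rho$, and the geometric Frobenius of $\bF_{q^d}$ acts on $H^j_c(X_h,\ql)$ by $(-1)^jq^{dj/2}$.
\end{enumerate}
\end{thm}

\subsection{Langlands parameters} The Jacquet--Langlands and local Langlands correspondences label the irreducible representations of $D^\times$ as $\Pi_D(\sigma,a)$. Here $\sigma$ is an irreducible representation of the Weil group $W_K$, $a\dim\sigma=n$, and the parameter is the tensor product of $\sigma$ with the $a$-dimensional irreducible representation of $SL_2$. The trivial representation is $\Pi_D(1,n)$. We use the same notation for $B$ over $E$.

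\begin{thm}[see \S\ref{ss:pf-LLC}]\label{t:LLC}
Let $\rho=\Pi_B(\sigma,a)$, and let $s$ be the order of the stabilizer of $\sigma$ in $\Gal(E/K)$. Let $\xi$ be the unramified character of $E^\times$ with
\[
\xi(\pi)=(-1)^{\,n-m+a(s-1)}.
\]
Write $\Ind_{W_E}^{W_K}(\sigma\otimes\xi)=\sigma_1\oplus\dots\oplus\sigma_s$ with the $\sigma_j$ irreducible. Then
\[
R(\rho)\cong\bigoplus_{j=1}^s\Pi_D(\sigma_j,as).
\]
In particular, $R(\rho)$ does not depend on the parabolic subgroup.
\end{thm}

For $s=1$, the theorem says that $R$ realizes automorphic induction from $E$ to $K$, after the twist by $\xi$. So every irreducible representation of $D^\times$ that is fixed by an unramified twist of order $d$ is of the form $R(\rho)$.

\begin{cor}[see \S\ref{ss:pf-swan}]\label{c:swan}
Suppose that $K$ has characteristic $0$ and that the order is standard. Then, with $\Sw$ denoting the Swan conductor over $E$,
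\[
i(\rho)=a^2\sum_{1\ne g\in\Gal(E/K)}\Sw(\sigma^g\otimes\sigma^\vee).
\]
\end{cor}

\begin{example}
Let $d=n$, so that $\rho$ is a character $\theta$. Suppose that $\theta$ has level at most $2$ and that its restriction to the $1$-units has conductor $q^f$ in the sense of \cite{Bo12}. Then $\Sw(\theta^g/\theta)$ is $1$ for $n-n/f$ elements $g$ and $0$ for the others, so $i(\theta)=n-n/f$. If $n=2$ and $\theta$ is generic of level $3$, then $i(\theta)=2$. These are the degrees in \cite[Thms.~5.3, 5.20]{Bo12}.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma \ref{l:cross}}\label{ss:pf-cross} It suffices to prove bijectivity on points. Let $C\subset H$ be a connected central subgroup stable under $S$ and $F$. Changing the arguments of either map by elements of $C$ multiplies its value by the value of the corresponding map for $C$. So bijectivity for $C$ and $H/C$ implies bijectivity for $H$, and we may assume that $H$ is commutative.

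Then $H$ is the direct product of $H_M$ and of the subgroups on which all the $F^j\lambda$ have prescribed signs, and $F$ permutes these factors. This gives (b). It also gives $H_N=H_Z\times F(H_V)$. The endomorphism $T(z+F(v))=v$ of $H_N$ either kills a factor or moves it by $F^{-1}$, so $T$ is nilpotent by \eqref{e:elliptic}. The map in (a) is $(v,z)\mapsto(1-T)(z+F(v))$, which is therefore bijective.\qed

\subsection{Proof of Lemma \ref{l:semi}}\label{ss:pf-semi} We use the following form of Schur's lemma. If two local systems become isomorphic and irreducible on a connected Galois cover, then they differ by a character of the Galois group.

The Lang map of $H\rtimes H'$ is the composite of
\[
c'(b,y)=(y^{-1}L(b)y,\,y)\qquad\text{and}\qquad c(h,y)=(h,L(y)).
\]
The map $c'$ is the quotient by $H^F$, and it is the pullback of the Lang map of $H$ along $(h,y)\mapsto yhy^{-1}$. Therefore $c^*\cL_{\tilde\nu}\cong\cL_\nu(yhy^{-1})\cong\cL_\nu(h)$. By Schur's lemma, $\cL_{\tilde\nu}(h,y)\cong\cL_\nu(h)\otimes\mathcal K(y)$ with $\mathcal K$ of rank one. Since $\tilde\nu$ is trivial on $H'^F$, setting $h=1$ shows that $\mathcal K$ is trivial.\qed

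\subsection{Proof of Lemma \ref{l:pair}}\label{ss:pf-pair} (a) The local systems $\cN(\lambda(t)(a))$ and $\cN(a)$ on $\mathbb A^1\times A_N$ are isomorphic where $t\ne0$, hence everywhere by normality. Now put $t=0$.

(b) The pullback of $\tau$ along the multiplication map $A\rtimes H\to H$ is $\tilde\chi\otimes\tau$. Apply Lemma~\ref{l:semi} to $\tilde\chi$.

(c) We have $[g,ab]=[g,a]\cdot a[g,b]a^{-1}$ and $[gh,a]=g[h,a]g^{-1}\cdot[g,a]$. As $\cN$ is multiplicative and invariant, $\cN([g,a])$ is multiplicative in each variable, and it is trivial on $G\times A$ and on $A\times A'$. The map $A'\to W$ has a section, being a torsor under a connected unipotent group over an affine base. So the local system descends to $G\times W$ and defines $\beta$. Equivariance holds because $\cN$ is invariant under $S$ and $F$.

(d) The map $a\mapsto([g,a],a)$ is a homomorphism $A'\to A\rtimes A'$ defined over $\bF_q$. Pull back along it the isomorphism given by Lemma~\ref{l:semi} for $\tilde\chi$.\qed

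\subsection{Proof of Proposition \ref{p:iso}}\label{ss:pf-iso} (a) Let $\nu$ be an irreducible representation of $A'^F$ over $\chi$. Since $xy=[x,y]yx$, Lemma~\ref{l:pair}(b) gives $\cL_\nu(xy)\cong\cL_\nu(yx)$ on $A'\times A'$. With \eqref{e:twisted} this yields $\cL_\nu(xF(y)y^{-1})\cong\cL_\nu(x)$.

Thus $\cL_\nu(xz)$ and $\cL_\nu(x)$ become isomorphic and irreducible on the Galois cover $z=F(y)y^{-1}$ of $A'\times A'$. By Schur's lemma, $\cL_\nu(xz)\cong\cL_\nu(x)\otimes\mathcal K(z)$ with $\mathcal K$ of rank one. Setting $x=1$ shows that $\cL_\nu$ is a multiple of $\mathcal K$. Hence $\cL_\nu\cong\mathcal K$, and it is multiplicative. The last formula follows from $gag^{-1}=[g,a]a$.

(b) The multiplicative extensions of $\cN$ to $A'$ form a torsor under $W^*$. Once we choose a base point $\cL_{\chi'}$, the action of $S$ on this torsor is given by an algebraic cocycle $S\to W^*$. If $W_M=W$, the cocycle is a homomorphism from a torus to a unipotent group, so it is zero.

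In general the cocycle is a coboundary, by the conjugacy of maximal tori in $W^*\rtimes S$. So there is a fixed point, and it is unique if $W_M=0$. It is then stable under $F$. Hence it differs from $\cL_{\chi'}$ by an element of $(W^*)^F$, and it has the form $\cL_{\chi_0}$.

(c) The closed set $X_\epsilon$ is a union of fibers of $X\to G/A'$. Since $L(ag)=g^{-1}L(a)g\cdot L(g)$, the fiber through $g$ is $\{ag\mid L(a)\in gA'_Ng^{-1}\}$. The $\chi_0\epsilon$-part of its cohomology is the cohomology of $A'_N$ with coefficients in the multiplicative local system $\cL_{\chi_0\epsilon}(gag^{-1})$.

By the proof of Lemma~\ref{l:pair}(a), $\cL_{\chi_0}$ is trivial on $A'_N$. So this local system is the pullback of $\beta(g)+\epsilon$ along $A'_N\to W_N$, a surjection with connected kernel. It is nontrivial when $g\notin X_\epsilon$. Hence $e_{\chi_0\epsilon}$ kills the cohomology of $X\setminus X_\epsilon$.\qed

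\subsection{Proof of Proposition \ref{p:heis}}\label{ss:pf-heis}

\subsubsection*{Step 1} Since $(W^*)_M=0$, the group $G'$ contains $M$ and is therefore connected. Likewise $A'\cap G'$ is connected, because its $S$-fixed subgroup is $A'_M=A_M$. By dimension, $A'\cap G'=A$. So $\beta$ induces an isomorphism $W\to W^*$, and $G^F=A'^FG'^F$ by Lang's theorem.

By Lemma~\ref{l:pair}(d), the pairing $\chi([a,b])$ on $W^F$ is nondegenerate, and $\chi([y,a])=1$ for $y\in G'^F$ and $a\in A'^F$. The assertions about $\nu$ and $\nu\otimes\tau'$ are now the usual facts on Heisenberg groups and central products.

\subsubsection*{Step 2} Put $\delta=\dim W_Z$. We show that $H_i(A'_N,\cL_\nu)$ has dimension $1$ for $i=\delta$ and vanishes otherwise.

As $W_V$ is a direct factor of $W$, we can choose a section $w\mapsto y=y(w)$ of $A'\to W$ that maps $W_V$ into $A'_V$. With bars denoting images in $W$, let
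\[
C=\{(u,u',w)\in A'\times A'\times W\mid \bar u'-\bar u=F(w)-w\}.
\]
The projection $c:C\to A'\times A'$ is finite \'etale of degree $|W^F|$. On $C$, the element $f=u'F(y)^{-1}u^{-1}y$ lies in $A$. Lemma~\ref{l:pair}(b) and \eqref{e:twisted} give $\cL_\nu(u')\cong\cN(f)\otimes\cL_\nu(u)$. By adjunction we get a nonzero map
\[
c_*\cN(f)\longrightarrow\cL_\nu^\vee\boxtimes\cL_\nu .
\]
Both sides have rank $|W^F|$ and the target is irreducible, so this is an isomorphism.

Restrict to $A'_N\times A'_N$ and write $u'=uv$. Then $u\in A'_N$ is a free variable, and
\[
f=ubu^{-1}\cdot[u,y^{-1}],\qquad\text{where } b=vF(y)^{-1}y\in A.
\]
For fixed $(v,w)$, the local system $\cN(f)$ is therefore multiplicative in $u$. It is trivial exactly when $w$ annihilates $\beta(W_N)=W^*_N$, that is, when $w\in W_N$. As $F(w)=w+\bar v$, this means $w\in W_V$. So only the closed locus $w\in W_V$ contributes to the cohomology. On this locus $f\in A_N$, so $\cN(f)$ is trivial. The locus is an affine space of dimension
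\[
\dim A'_N+\dim A_N+\dim W_V=2\dim A'_N-\delta.
\]
By the K\"unneth formula, $H_*(A'_N,\cL_\nu)$ and $H_*(A'_N,\cL^\vee_\nu)$ are one-dimensional, and their degrees add up to $2\delta$.

Lemma~\ref{l:cross}(a) gives $A'_N\cong A'_V\times A_Z\times W_Z$ as varieties. By \eqref{e:twisted} and Lemma~\ref{l:pair}, both local systems are pulled back from the last factor, which is smooth and affine of dimension $\delta$. By Artin's vanishing theorem both degrees are at most $\delta$. So both equal $\delta$.

\subsubsection*{Step 3} By Lemma~\ref{l:pair}(b), there is an isomorphism $\alpha:\cL_\nu(yay^{-1})\cong\cL_\nu(a)$ on $A'\times G'$. We scale it to be the identity at $y=1$. By Lemma~\ref{l:semi}, $\cL_{\tilde\nu}$ is the pullback of its restriction to $A'\times\{1\}$. There is a unique such identification that is the identity on $A'\times\{1\}$, so it is equivariant for conjugation by $M^F$.

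The pullback of $\nu\otimes\tau'$ along $A'\rtimes G'\to G$ is $\tilde\nu\otimes\tau'$, and $A'_N\times G'_N\to N$ is an $A_N$-torsor. Hence
\[
H_*(N,\cL_{\nu\otimes\tau'})\cong H_*(A'_N,\cL_\nu)\otimes H_*(G'_N,\cL_{\tau'})
\]
as graded $M^F$-modules.

It remains to see that $M^F$ acts trivially on the first factor. Its action on $\cL_\nu$ comes from $\cL_{\tilde\nu}$, so it is trivial on the stalk at $a=1$. The isomorphism $\alpha$ is also the identity along $\{1\}\times G'$, since $G'$ is connected. So $y\in M^F$ acts through the restriction of $\alpha$ to $A'\times\{y\}$. These restrictions form a family of automorphisms of $(A'_N,\cL_\nu)$ parametrized by the connected group $M$. By proper base change, all of them act on cohomology as the identity.\qed

\subsection{Proof of Theorem \ref{t:unip}}\label{ss:pf-unip}

\subsubsection{The induction} We prove the following statement for all $G$ and all invariant pairs, by induction on $\dim G/A$.
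\begin{quote}
$(*)$ The bimodule $e_\chi H_*(X)$ is a graph over the idempotent of $\chi|_{A_M^F}$. If $\lambda$ is of Coxeter type with period $d$, then $\dim\tau_\rho=q^{d\,i(\rho)/2}\dim\rho$ for all $\rho\in\Irr(M^F|\chi)$.
\end{quote}
In a graph, each summand $\tau_\rho\otimes\rho^*$ is irreducible and occurs once, so it lies in a single degree $i(\rho)$. The case $A=\{1\}$ therefore gives (a) and the first half of (c).

Suppose that $A=G$. By Lemma~\ref{l:pair}(a), $e_\chi H_*(X)$ is one-dimensional and lies in degree $0$. As $G^F$ permutes the components of $X$ transitively, it is spanned by $e_\chi[X^\circ]$, where $X^\circ$ is the component of $1$. For $y\in M^F$ we have $X^\circ y=yX^\circ$, so $M^F$ acts by $\chi$. This proves $(*)$.

Suppose that $A\ne G$. Let $W=A'/A$ be minimal among the nontrivial connected central subgroups of $G/A$ that are stable under $S$ and $F$. Then $W_M$ is $W$ or $0$. By duality, each of $\beta(G)$ and $\beta(A')$ is $0$ or $W^*$. This leaves five cases.

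\medbreak\noindent\emph{Case 1: $W_M=W$ and $\beta\ne0$.} The normal subgroup $G_1=(\Ker\beta)^\circ$ is proper and contains $A$, and $S$ acts trivially on $G/G_1$. So $N\subset G_1$, and $G^F=G_1^FM^F$ by Lang's theorem. The variety $X$ is the disjoint union of the sets $y(X\cap G_1)=(X\cap G_1)y$, for $y\in M^F/(M\cap G_1)^F$. Now $(*)$ follows from the statement for $(G_1,A,\chi)$ and Lemma~\ref{l:graph}. The dimension formula follows from the last assertion of that lemma, which respects the grading.

\medbreak\noindent\emph{Case 2: $W_M=W$ and $\beta=0$.} By Proposition~\ref{p:iso}, $e_\chi=\sum e_{\chi'}$, and each $(A',\chi')$ is an invariant pair. Since $A'^F_M/A^F_M=W^F$, the set $\Irr(M^F|\chi)$ is the disjoint union of the sets $\Irr(M^F|\chi')$. The same holds for $G^F$. So $(*)$ follows from the statements for the pairs $(A',\chi')$.

\medbreak\noindent\emph{Case 3: $W_M=0$ and $\beta=0$.} The set $X_\epsilon$ is empty unless $\epsilon\in W^*_N$. As $\epsilon$ is fixed by $F$, this forces $\epsilon=0$ by \eqref{e:elliptic}. So $e_\chi H_*(X)=e_{\chi_0}H_*(X)$. We conclude by applying $(*)$ to the invariant pair $(A',\chi_0)$, noting that $A'_M=A_M$.

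\medbreak\noindent\emph{Case 4: $W_M=0$, $\beta(G)=W^*$ and $\beta(A')=0$.} The group $G'=\Ker\beta$ contains $M$, so it is connected. The pair $(A',\chi_0)$ is invariant for $G'$. By Lang's theorem and Lemma~\ref{l:pair}(d), $G^F$ permutes the extensions of $\chi$ to $A'^F$ transitively, with stabilizer $G'^F$. By Clifford theory, induction is a bijection $\Irr(G'^F|\chi_0)\to\Irr(G^F|\chi)$, and $e_\chi H_*(X)$ is induced from $e_{\chi_0}H_*(X)$.

Let $X_0$ be the set $X_\epsilon$ for $\epsilon=0$. If $g\in X_0$, then $\beta(g)$ and $F(\beta(g))=\beta(g)+\beta(L(g))$ both lie in $W^*_N$. So $\beta(g)\in(W^*)_V=\beta(G_V)$. Right multiplication by $G_V$ preserves $X$. It follows that multiplication $(X\cap G')\times G_V\to X_0$ is a $G'_V$-torsor. It is equivariant for $G'^F\times M^F$, with $M^F$ acting on $G_V$ by conjugation. In particular $X_0$ has codimension $\delta=\dim(W^*)_Z$ in $X$, and Proposition~\ref{p:iso}(c) gives
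\[
e_{\chi_0}H_i(X)\cong e_{\chi_0}H_{i-2\delta}(X\cap G').
\]
Apply $(*)$ to $(G',A',\chi_0)$. On passing from $G'$ to $G$, degrees increase by $2\delta$ and dimensions are multiplied by $q^{\dim W}$. In Coxeter type, $\dim W=d\delta$ by Lemma~\ref{l:cross}(b), as required.

\medbreak\noindent\emph{Case 5: $W_M=0$ and $\beta(A')=W^*$.} Apply Proposition~\ref{p:heis} and the statement $(*)$ for $(G',A,\chi)$. Degrees increase by $\dim W_Z$ and dimensions are multiplied by $q^{(\dim W)/2}$. In Coxeter type, $\dim W=d\dim W_Z$. This completes the induction.

\subsubsection{Proof of (b)} The automorphism $\zeta$ acts on $X$ and commutes with $M^F$, so it extends $\tau_\rho$ to $G^F\rtimes\langle\zeta\rangle$. For $u,y\in M^F$, the map $x\mapsto u\zeta(x)y^{-1}$ has prime-to-$p$ part $\zeta$, and $X^\zeta=X\cap M=M^F$. By \eqref{e:DL}, its Lefschetz number is the number of $x\in M^F$ with $x^{-1}ux=y$. Averaging against $\Tr\rho(y)$ gives $(-1)^{i(\rho)}\Tr\tau_\rho(u\zeta)=\Tr\rho(u)$.

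\subsubsection{End of the proof of (c)} By Lemma~\ref{l:cross}(a), $X\cong Y\times G_V$ with $Y=L^{-1}(G_Z)$, so it suffices to treat $Y$. The summand $\tau_\rho\otimes\rho^*$ lies in $H^j_c(Y,\ql)$, where $j=2\dim Y-i(\rho)$. The Frobenius acts on it by a scalar $c_\rho$.

If $x\in Y$ and $z=L(x)$, then $F^d(x)=xzF(z)\cdots F^{d-1}(z)$. By Lemma~\ref{l:cross}(b), the equation $F^d(x)=xy$ with $y\in M^F$ forces $z=y=1$. So it has $|G^F|$ solutions for $y=1$ and none otherwise. The Grothendieck--Lefschetz formula and the orthogonality of characters of $M^F$ give
\[
(-1)^jc_\rho\dim\tau_\rho=\frac{|G^F|}{|M^F|}\dim\rho=q^{d\dim Y}\dim\rho.
\]
With the dimension formula, this yields $c_\rho=(-1)^jq^{dj/2}$.\qed

\subsection{Proof of Theorem \ref{t:div}}\label{ss:pf-div} Take $h$ so large that $\rho$ is trivial on $B^\times\cap U_D^{h+1}$. Put $Y_h=J\cdot X_h=X_h\cdot B^\times$ and $\eta^i=H_i(Y_h)\otimes_{B^\times}\rho$. Then $H_i(\Xt_h)\otimes_{B^\times}\rho=\Ind_J^{D^\times}\eta^i$.

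The bimodule $H_i(Y_h)$ is graded by $J/U^1_D$, so the construction commutes with twisting by characters of that group. We may thus assume that $\rho(\pi)=1$. We divide by $\pi^\bZ$, and we write $\bar Y$, $\bar J$, $\bar B$ for the resulting quotients of $Y_h$, $J$, $B^\times$ at level $h$. The last two are finite groups.

\subsubsection*{Parts (a) and (d)} By Theorem~\ref{t:unip}(a) and Lemma~\ref{l:graph}, the $(\bar J,\bar B)$-bimodule $H_*(\bar Y)$ is a graph over $1$. So $\eta_\rho=\bigoplus_i\eta^i$ is irreducible and determines $\rho$. The transition maps in $h$ are injective, hence bijective on $\eta_\rho$.

The restriction of $\eta_\rho$ to $U^1_D$ is $H_*(X_h)\otimes_{U^1_B}\rho$. The representations of $\bar J$ that occur in $H_*(\bar Y)=\Ind H_*(X_h)$ are those lying over a constituent of $H_*(X_h)$. Since $\cO_K[\zeta]=\cO_E$, the centralizer of $\zeta$ in $G_h$ is $M_h$. The remaining assertions now follow from Theorem~\ref{t:unip}(b),(c).

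\subsubsection*{Part (b)} We have
\begin{equation}\label{e:trace}
(-1)^{i(\rho)}\Tr\eta_\rho(\gamma)=\frac1{|\bar B|}\sum_{b\in\bar B}\Lef(x\mapsto\gamma xb^{-1},\bar Y)\,\Tr\rho(b).
\end{equation}
The finite subset $\bar B\subset\bar Y$ contributes $\Tr\rho(\gamma)$. Let $t$ and $t'$ be the prime-to-$p$ parts of $\gamma$ and $b$ in $\bar B$. By \eqref{e:DL}, it suffices to show that every $x\in\bar Y$ with $tx=xt'$ lies in $\bar B$.

Write $x=x_1b_1$ with $x_1\in X_h$ and $b_1\in\bar B$. Then $x_1^{-1}tx_1=b_1t'b_1^{-1}$ lies in $tM_h^F$ and has order prime to $p$. By the Schur--Zassenhaus theorem it equals $yty^{-1}$ for some $y\in M_h^F$. So $x_1y$ commutes with $t$. It therefore commutes with the image of $\omega$, which is a power of $t$. By \eqref{e:omega}, $x_1y\in M_h$. Hence $x_1\in X_h\cap M_h=M_h^F$.

\subsubsection*{Part (c)} Let $x\in D^\times$ normalize $E$. Conjugation by $x$ shifts the idempotents $e_j$ cyclically, and a suitable power of $F$ shifts them back. The composite is an automorphism of $Y_h$ that twists the actions of $J$ and $B^\times$ by conjugation by $x$. This proves equivariance. By injectivity, the stabilizer of $\eta_\rho$ in the cyclic group $D^\times/J$ has order $s$. The rest is Clifford theory.\qed

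\subsection{Results on $GL_n$}\label{ss:quoted} We list the results needed for Theorem~\ref{t:LLC}. Write $\dot\Pi(\sigma,a)$ for the essentially square-integrable representation of a general linear group with parameter $(\sigma,a)$, and $\Theta$ for characters. Let $\kappa$ be an unramified character of $K^\times$ of order $d$.

\begin{enumerate}[(Q1)]
\item On corresponding regular elliptic elements, the characters of $\dot\Pi(\sigma,a)$ and $\Pi_D(\sigma,a)$ differ by the sign $(-1)^{n-1}$ \cite{DKV,Ba}. The central character is $(\det\sigma)^a$. The Langlands correspondence commutes with twisting and with field automorphisms. It turns cyclic base change and automorphic induction into restriction and induction \cite{He,HL}.

\item \cite{HH,HL} Let $\dot\rho=\dot\Pi(\sigma,a)$ be a representation of $GL_m(E)$, with $\Ind\sigma$ irreducible, and let $\dot\Pi=\dot\Pi(\Ind\sigma,a)$. Let $\Theta^\kappa$ be the character of $\dot\Pi$ twisted by an isomorphism $\dot\Pi\otimes\kappa\cong\dot\Pi$. There is a constant $c\ne0$ such that, for all $\gamma\in GL_m(E)$ that are regular elliptic in $GL_n(K)$,
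\[
\Theta^\kappa(\gamma)=c\,\kappa(e\Delta(\gamma))\,\frac{|{\det}_K\gamma|^{(n-m)/2}}{|\Delta(\gamma)|}\sum_{g\in\Gal(E/K)}\Theta_{\dot\rho^g}(\gamma).
\]
Here $\Delta(\gamma)=\prod(x-y)$, where $x$ and $y$ run over the eigenvalues of the $i$th and $j$th Galois conjugates of $\gamma$, for all $0\le i<j<d$. The constant $e$ makes $e\Delta(\gamma)$ lie in $K$, and $|\cdot|$ extends the absolute value of $K$.

\item \cite[VIII.2.6, XI.2.7]{BS} Each $\dot\Pi=\dot\Pi(\sigma,a)$ is resolved by the chain complex of a finite-dimensional equivariant coefficient system on a simplicial complex with finitely many orbits of simplices. The simplices are the $GL_n(K)$-translates of the chains of $\cO_{K_1}$-lattices in $K^n$, and faces are subchains. Here $K_1$ is the field attached to the Hecke algebra of a simple type of $\dot\Pi$. Its residue degree over $K$ is the number of unramified characters that fix $\dot\Pi$ \cite[6.2.5]{BK}.

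\item Let $V$ be a representation of finite length of a connected reductive $K$-group with anisotropic connected center. Suppose that $V$ has a finite resolution by finite sums of representations compactly induced from finite-dimensional representations of compact open subgroups. If a regular elliptic element $\gamma$ is conjugate into none of these subgroups, then $\Theta_V(\gamma)=0$. Indeed, by \cite[Thm.~III.4.16]{SS}, $\Theta_V(\gamma)$ is an orbital integral of the Euler--Poincar\'e function of $V$. That function represents the Hattori--Stallings rank of $V$, which can be computed from any such resolution.

\item \cite{AC,HL} Let $K'/K$ be cyclic of degree $r$, and let $\dot\Pi'$ be the base change of a square-integrable representation $\dot\Pi$. There is an operator $I$ with $I^r=1$ that intertwines $\dot\Pi'$ with its conjugate by a generator of $\Gal(K'/K)$. The $I$-twisted character of $\dot\Pi'$ at an element with regular norm equals $\Theta_{\dot\Pi}$ at that norm.

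\item \cite{Da,Vi} Let $l\ne p$ be a prime. Put $(\sigma,a)^{ss}=\bigoplus_{j=0}^{a-1}\sigma|\cdot|^{j+(1-a)/2}$. Suppose that two $l$-integral irreducible representations of $D^\times$ have parameters for which the representations $(\sigma,a)^{ss}$ have the same semisimplified reduction modulo $l$. Then each constituent of the reduction of the first is a twist, by a power of $|\Nrd|$, of a constituent of the reduction of the second. Indeed, Dat's correspondence, which is compatible with reduction, labels the irreducible modular representations of $D^\times$ by segments of supercuspidal representations. By Vign\'eras's correspondence, the reduced parameter determines the support of the segment, and hence the segment up to such a twist.
\end{enumerate}

\subsection{Two lemmas on characters}

\begin{lem}\label{l:AI}
In the notation of Theorem~\ref{t:LLC}, suppose that $s=1$, and put $\Pi=\Pi_D(\sigma_1,a)$. There is a constant $c\ne0$ such that $\Tr\Pi(\gamma)=c\sum_g\Tr\rho^g(\gamma)$ for all $E$-regular $\gamma\in B^\times$.
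\end{lem}

\begin{proof}
By local constancy and density we may assume that $K[\gamma]$ is separable of degree $n$. Using (Q1), we view $\gamma$ in $GL_m(E)$ and work with $\dot\Pi=\dot\Pi(\sigma_1,a)$, which is fixed by $\kappa$.

Define the \emph{type} of an $\cO_K$-lattice in $E^m=K^n$ as its length relative to $\cO_E^m$, taken modulo $d$. The residue degree of $K_1$ in (Q3) is divisible by $d$, so all lattices in a simplex have the same type. Hence the resolution splits by type over $\Ker(\kappa\circ\det)$, and $\dot\Pi=\bigoplus_{j\in\bZ/d}V_j$ accordingly. Multiplication by $\kappa(\pi)^j$ on $V_j$ gives an isomorphism between $\dot\Pi$ and $\dot\Pi\otimes\kappa$, which we use to define $\Theta^\kappa$.

Suppose that $\gamma$ stabilizes a lattice chain. Then $\omega$ stabilizes it too, and fixes each of its members because it has finite order. By \eqref{e:omega} the members are $\cO_E$-lattices, so they have type $0$.

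Now consider the connected reductive group
\[
\{(g,x)\in GL_n\times\operatorname{Res}_{K[\gamma]/K}\bG_m\mid\det g=N_{K[\gamma]/K}(x)\}/\bG_m .
\]
Its center is anisotropic. Its $K$-points map onto an open subgroup of finite index in $\Ker(\kappa\circ\det)/K^\times$, with compact kernel. They act on $V_j$ and its resolution, once we twist by a character of $x$ that cancels the central character. By (Q4) applied to $(\gamma,\gamma)$, we get $\Theta_{V_j}(\gamma)=0$ for $j\neq0$. Hence $\Theta_{\dot\Pi}(\gamma)=\Theta^\kappa(\gamma)$.

It remains to evaluate the factor in (Q2). Let $v$ be the valuation of $\det_E\gamma$, so that every eigenvalue has valuation $v/m$. If $x/y$ had residue $1$ for one of the pairs in $\Delta(\gamma)$, the two corresponding embeddings of $K[\gamma]$ would agree on $\omega$, hence on $E$. This is impossible. So $\Delta(\gamma)$ has valuation $mvd(d-1)/2$. The quotient of absolute values in (Q2) is then $1$, and $\kappa(e\Delta(\gamma))$ is a constant times $(-1)^{(n-m)v}=\xi(\det_E\gamma)$. Applying (Q2) to $\sigma\otimes\xi$ proves the lemma.
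\end{proof}

\begin{lem}\label{l:large}
Suppose that $q$ exceeds a suitable bound depending only on $n$. Let $f$ be a linear combination of at most $2n$ irreducible characters of $B^\times$. If $f(\gamma)\neq0$, then $f$ is nonzero at some $E$-regular element of $\mu_E\gamma$.
\end{lem}

\begin{proof}
The function $\zeta\mapsto f(\zeta\gamma)$ is a nonzero combination of at most $2n$ characters of the cyclic group $\mu_E$. By Vandermonde's determinant it cannot vanish at $2n$ consecutive powers of a generator. So it is nonzero at no fewer than $(q^d-1)/2n$ points.

Choose $k$ so that $u=\gamma^m\pi^k$ is a unit. If $\zeta\gamma$ is not $E$-regular, the residue of $\zeta^mu$ lies in a subfield of $\bF_{q^n}$ that does not contain $\bF_{q^d}$. There are at most $n$ such subfields, and each meets $\bF_{q^d}$ in at most $q^{d/2}$ elements. So there are at most $nmq^{d/2}$ such $\zeta$. For large $q$ this is less than $(q^d-1)/2n$.
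\end{proof}

\subsection{Proof of Theorem \ref{t:LLC}}\label{ss:pf-LLC} Write $P(\rho)$ for the predicted representation. By Clifford theory, the $\sigma_j$ are the $s$ distinct twists of $\sigma_1$ by powers of $\kappa$. Both $R$ and $P$ commute with unramified twists, so we may assume that $\rho(\pi)=1$. Then $\rho$, $\sigma$ and $P(\rho)$ have finite image.

\subsubsection*{Step 1: enlarging the field} Let $Q$ be a common multiple of $2pn(q^n-1)$ and of the orders of the images of $\rho$, $P(\rho)$, $\Ind\sigma$ and $\Ind(\sigma\otimes\xi)$. Let $r\equiv1\pmod Q$ be a large prime, and let $K'/K$ be unramified of degree $r$. Let $D'$, $E'$, $B'$ be obtained by tensoring with $K'$. They are again division algebras.

Put $\rho'=\Pi_{B'}(\sigma|_{W_{E'}},a)$. The parameters involved factor through a finite quotient of $W_K$ of order prime to $r$, and $W_{K'}$ maps onto this quotient. So $\sigma|_{W_{E'}}$ is indeed irreducible, the integer $s$ is unchanged, and $P(\rho')$ is the sum of the base changes of the constituents of $P(\rho)$.

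We apply the construction of Section~\ref{s:construction} to $D'$ \emph{regarded as a $K$-algebra}, with the same idempotents $e_j$, the same order and the same torus $S$. This replaces $\breve\cO$ by $\breve\cO\otimes_{\cO_K}\cO_{K'}\cong\breve\cO^{\,r}$. It gives varieties $\Xt'_h$ and a map $R'$ on irreducible representations of $B'^\times$. Since Theorem~\ref{t:unip} holds for arbitrary $G$, the proof of Theorem~\ref{t:div}(a)--(c) applies to $R'$ word for word, with $\zeta$ and regularity now taken relative to $E'/K'$.

In Steps 2 and 3 we show that $R'(\rho')\cong P(\rho')$. There we drop the primes, so that $q$ stands for $q^r$ and Lemma~\ref{l:large} applies.

\subsubsection*{Step 2: trivial stabilizer} In this step $\rho$ may be any irreducible representation with $s=1$. Put $\Pi=P(\rho)$. Apply Lemma~\ref{l:large} to $\sum_g\Tr\rho^g$ and $\gamma=1$. Together with Lemma~\ref{l:AI}, this gives $\zeta\in\mu_E$ with $K[\zeta]=E$ and $\Tr\Pi(\zeta)\ne0$. So $\zeta$ fixes some irreducible constituent of $\Pi|_{U^1_D}$.

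By Theorem~\ref{t:div}(a), $\Pi$ occurs in some $R(\rho_1)$. Since $\Pi\otimes\kappa\cong\Pi$, part (c) gives $\Pi\cong R(\rho_1)$. By part (b) and Lemma~\ref{l:AI},
\[
(-1)^{i(\rho_1)}\sum_g\Tr\rho_1^g=c\sum_g\Tr\rho^g
\]
on $E$-regular elements. By Lemma~\ref{l:large} this holds on all of $B^\times$. So $\rho_1$ is a Galois conjugate of $\rho$, and $R(\rho)\cong\Pi$.

\subsubsection*{Step 3: nontrivial stabilizer} Suppose that $s>1$. By Zsigmondy's theorem there is a prime $l$ modulo which the original $q$ has order $dr$. The present $q$ has order $d$ modulo $l$, and $l>r>Q$. We fix a place of $\overline{\mathbb Q}$ above $l$, and we choose $\kappa$ congruent to $|\cdot|$.

Since $(q^n-1)/(q^d-1)\equiv m\pmod l$, the Sylow $l$-subgroup $C$ of $\mu_E$ is a Sylow subgroup of $B^\times/\pi^\bZ U^1_B$. Being central, it is a direct factor. We view characters $\psi$ of $C$ as characters of $B^\times$ and of $J$. The central character of $\rho\otimes\psi$ restricts to $\psi$ on $C$. So if $\psi\ne1$, then $\rho\otimes\psi$ has trivial stabilizer in $\Gal(E/K)$.

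Let $\chi$ be a character of $E^\times$ of order $l$ with $\chi(\pi)=1$. Then $\chi\circ\Nrd$ is such a nontrivial $\psi$, and Step~2 gives
\[
\Pi_1:=R(\rho\otimes\chi)\cong\Pi_D(\Ind(\sigma\otimes\chi\xi_0),a),
\]
where $\xi_0$ is unramified with $\xi_0(\pi)=(-1)^{n-m}$. Put $\Pi_0=\Pi_D(\sigma_1,as)$. Modulo $l$, the semisimplified parameters of $\Pi_1$ and $\Pi_0$ are sums of $a$ copies of
\[
\Ind\bigl(\sigma\otimes\xi_0|\cdot|_E^{(1-a)/2}\bigr)\qquad\text{and}\qquad\Ind\bigl(\sigma\otimes\xi|\cdot|_E^{(1-as)/2}\bigr),
\]
respectively. These agree, because $q^{da(s-1)/2}\equiv(-1)^{a(s-1)}\pmod l$. (If $a(s-1)$ is odd, then $d$ is even and $q^{d/2}\equiv-1$.) Since $\Pi_1\otimes\kappa\cong\Pi_1$, (Q6) shows that the reductions of $\Pi_0$ and $\Pi_1$ have a common constituent.

The scalar $\Pi_0(\pi)$ has order prime to $l$ and is congruent to $1$, so it equals $1$. Let $\bar J=J/\pi^\bZ U_D^{h+1}$ with $h$ large, and let $O$ be the kernel of $\bar J\to C$. Its order is prime to $l$, so $\Pi_0|_O$ and $\Pi_1|_O$ have a common constituent.

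The twists $\eta_\rho\otimes\psi=\eta_{\rho\otimes\psi}$ are pairwise nonisomorphic. So $\eta_\rho|_O$ is irreducible, and these twists are the only irreducible representations of $\bar J$ that contain it. The constituents of $\Pi_1|_O$ are $D^\times$-conjugates of $\eta_\rho|_O$. Therefore $\Pi_0|_J$ contains some $\eta_{\rho\otimes\psi}$, and $\Pi_0$ occurs in $R(\rho\otimes\psi)$.

If $\psi\neq1$, then $R(\rho\otimes\psi)$ is irreducible and fixed by $\kappa$, whereas $\Pi_0$ is not fixed by $\kappa$. So $\psi=1$, and Theorem~\ref{t:div}(c) gives $R(\rho)\cong P(\rho)$.

\subsubsection*{Step 4: descent} We restore the primes. All congruences in this step are between algebraic integers, modulo a prime above $r$. We first claim that
\begin{equation}\label{e:BC}
\Tr P(\rho')(\gamma)\equiv\Tr P(\rho)(\gamma),\qquad\Tr\rho'(b)\equiv\Tr\rho(b)
\end{equation}
for $\gamma\in D^\times$ and $b\in B^\times$. The two cases are alike, so consider a constituent of $P(\rho)$. By density we may assume that $\gamma^r$ is regular, and we pass to $GL_n$ by (Q1).

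In the notation of (Q5), the character and the twisted character of $\dot\Pi'$ at $\gamma$ are the traces of $\gamma$ and $\gamma I$ on the vectors fixed by a small compact open subgroup, normalized by $\gamma$ and by $\Gal(K'/K)$. On this space $\gamma$ has finite order and commutes with $I$, and $I^r=1$. So the two traces are congruent, and $\Theta_{\dot\Pi'}(\gamma)\equiv\Theta_{\dot\Pi}(\gamma^r)$. As $r\equiv1\pmod Q$, the elements $\gamma^r$ and $\gamma$ act in the same way on $P(\rho)$. This proves \eqref{e:BC}.

Next take $h$ large. Let $\bar X$, $\bar X'$, $\bar B$, $\bar B'$ be the quotients by $\pi^\bZ$ of $\Xt_h$, $\Xt'_h$ and of the images of $B^\times$, $B'^\times$ at level $h$. A generator $c$ of $\Gal(K'/K)$ permutes the factors of $\breve\cO^{\,r}$ cyclically and commutes with $F$. It acts on $\bar X'$ and $\bar B'$, with fixed points $\bar X$ and $\bar B$.

For $\gamma\in D^\times$ and $b\in\bar B'$, let $f_b$ be the map $x\mapsto\gamma xb^{-1}$. If $b\in\bar B$, then $f_b$ commutes with $c$ and has order prime to $r$. So by \eqref{e:DL},
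\[
\Lef(f_b,\bar X')\equiv\Lef(f_bc,\bar X')=\Lef(f_b,\bar X).
\]
As in \eqref{e:trace}, we have
\[
(-1)^{i(\rho')}\,|\bar B'|\,\Tr R'(\rho')(\gamma)=\sum_{b\in\bar B'}\Lef(f_b,\bar X')\Tr\rho'(b).
\]
The summand is invariant under $c$, so modulo $r$ only the terms with $b\in\bar B$ remain. By the last congruence and \eqref{e:BC}, the sum is congruent to $(-1)^{i(\rho)}|\bar B|\Tr R(\rho)(\gamma)$. Also $|\bar B'|\equiv|\bar B|\not\equiv0\pmod r$. Hence, by Steps 2 and 3,
\[
\Tr R(\rho)(\gamma)\equiv\pm\Tr R'(\rho')(\gamma)=\pm\Tr P(\rho')(\gamma)\equiv\pm\Tr P(\rho)(\gamma),
\]
with a sign independent of $\gamma$.

One sign occurs for infinitely many $r$. For that sign, the two outer terms are equal for every $\gamma$. Taking $\gamma=1$ shows that the sign is $+$. Thus $R(\rho)\cong P(\rho)$.\qed

\subsection{Proof of Corollary \ref{c:swan}}\label{ss:pf-swan} By \cite[Thm.~3.1]{HII}, the dimension of an irreducible representation of $D^\times$ is proportional to the absolute value at $0$ of its adjoint $\gamma$-factor. Let $(\sigma,a)$ be a parameter over $K$, let $t$ be the length of the restriction of $\sigma$ to inertia, and put $w=a^2\Sw_K(\sigma\otimes\sigma^\vee)$. The tensor product of the parameter with its dual has conductor $w+n^2-ta$ and $L$-function $z\mapsto\prod_{j=0}^{a-1}(1-q^{-t(z+j)})^{-1}$. Normalizing by the trivial representation gives
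\[
\dim\Pi_D(\sigma,a)=t\,\frac{q^n-1}{q^{ta}-1}\,q^{(w-n+ta)/2}.
\]

Apply this over $E$ to $\rho$, with invariants $t$ and $a$, and over $K$ to the $s$ constituents of $R(\rho)$. By Theorem~\ref{t:LLC}, the invariants $t$, $a$, $w$ of each constituent are
\[
td/s,\qquad as,\qquad da^2\sum_g\Sw(\sigma^g\otimes\sigma^\vee).
\]
We obtain $\dim R(\rho)=d\,q^{dk/2}\dim\rho$, where $k=a^2\sum_{g\ne1}\Sw(\sigma^g\otimes\sigma^\vee)$. By Theorem~\ref{t:div}(d), $k=i(\rho)$.\qed

\begin{thebibliography}{DKV}

\bibitem[AC]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem[Ba]{Ba} A.~I.~Badulescu, \emph{Correspondance de Jacquet--Langlands pour les corps locaux de caract\'eristique non nulle}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[Bo10]{Bo10} M.~Boyarchenko, \emph{Characters of unipotent groups over finite fields}, Selecta Math. 16 (2010).

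\bibitem[Bo12]{Bo12} M.~Boyarchenko, \emph{Deligne--Lusztig constructions for unipotent and $p$-adic groups}, arXiv:1207.5876.

\bibitem[BW]{BW} M.~Boyarchenko and J.~Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $GL(n)$}, J. Amer. Math. Soc. 29 (2016).

\bibitem[BS]{BS} P.~Broussous and P.~Schneider, \emph{Type theory and coefficient systems on the building}, Bull. Soc. Math. France 145 (2017). Numbering as in the preprint \emph{Simple characters and coefficient systems on the building}, arXiv:1402.2501.

\bibitem[BH]{BH} C.~J.~Bushnell and G.~Henniart, \emph{To an effective local Langlands correspondence}, Mem. Amer. Math. Soc. 231 (2014).

\bibitem[BK]{BK} C.~J.~Bushnell and P.~C.~Kutzko, \emph{The admissible dual of $GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, 1993.

\bibitem[Ch20]{Ch20} C.~Chan, \emph{The cohomology of semi-infinite Deligne--Lusztig varieties}, J. Reine Angew. Math. 768 (2020).

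\bibitem[Ch24]{Ch24} C.~Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[Co]{Co} S.~Cotner, \emph{Modular functoriality for finite groups}, arXiv:2609.17060; \emph{Base change and the Mackey formula in Deligne--Lusztig theory}, arXiv:2609.22331.

\bibitem[CF]{CF} S.~Cotner and T.~Feng, \emph{Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.

\bibitem[Da]{Da} J.-F.~Dat, \emph{Un cas simple de correspondance de Jacquet--Langlands modulo $\ell$}, with an appendix by M.-F.~Vign\'eras, Proc. London Math. Soc. 104 (2012).

\bibitem[DKV]{DKV} P.~Deligne, D.~Kazhdan and M.-F.~Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

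\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[Gl]{Gl} G.~Glauberman, \emph{Correspondences of characters for relatively prime operator groups}, Canad. J. Math. 20 (1968).

\bibitem[He]{He} G.~Henniart, \emph{Sur la conjecture de Langlands locale pour $GL_n$}, J. Th\'eor. Nombres Bordeaux 13 (2001).

\bibitem[HH]{HH} G.~Henniart and R.~Herb, \emph{Automorphic induction for $GL(n)$ (over local non-Archimedean fields)}, Duke Math. J. 78 (1995).

\bibitem[HL]{HL} G.~Henniart and B.~Lemaire, \emph{Changement de base et induction automorphe pour $GL_n$ en caract\'eristique non nulle}, M\'em. Soc. Math. France 124 (2011).

\bibitem[HII]{HII} K.~Hiraga, A.~Ichino and T.~Ikeda, \emph{Formal degrees and adjoint $\gamma$-factors}, J. Amer. Math. Soc. 21 (2008).

\bibitem[IN]{IN} A.~B.~Ivanov and S.~Nie, \emph{Convex elements and cohomology of deep level Deligne--Lusztig varieties}, arXiv:2503.13412.

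\bibitem[LNY]{LNY} B.~Liu, S.~Nie and Z.~Yu, \emph{A geometric construction of supercuspidal representations}, arXiv:2610.34326; \emph{Deep level Deligne--Lusztig representations of convex type}, arXiv:2611.39676.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Some remarks on the supercuspidal representations of $p$-adic semisimple groups}, Proc. Sympos. Pure Math. 33, Part 1 (1979).

\bibitem[SS]{SS} P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[SeSt]{SeSt} V.~S\'echerre and S.~Stevens, \emph{Towards an explicit local Jacquet--Langlands correspondence beyond the cuspidal case}, Compos. Math. 155 (2019).

\bibitem[Ta]{Ta} Y.~Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\bibitem[Vi]{Vi} M.-F.~Vign\'eras, \emph{Correspondance de Langlands semi-simple pour $GL(n,F)$ modulo $\ell\ne p$}, Invent. Math. 144 (2001).

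\bibitem[Yu]{Yu} Z.~Yu, \emph{Scalar products of generic parahoric Lusztig inductions}, arXiv:2508.12057.

\end{thebibliography}

\end{document}
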